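\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\DeclareMathOperator{\dive}{div}

\title[Blow-up for a viscous liquid-gas flow model]{Finite time blow-up without vacuum for the two-dimensional viscous liquid-gas two-phase flow model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for the viscous liquid-gas two-phase flow model in $\R^2$ with arbitrary constant physical viscosities. We construct a solution which blows up at a finite time $T$: near the origin, both masses are comparable to $(T-t+|x|)^{-1}$. There is no vacuum and no external force. The initial velocity is smooth and compactly supported, the initial pressure is constant, and the initial masses are bounded above and below and smooth except at one point. The singularity is produced by an infinite sequence of nearly elastic collisions of thin liquid rings.
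\end{abstract}

\maketitle

\section{Introduction}

Mixtures of a liquid and a gas occur in wells, pipelines and cooling circuits. The drift-flux models describe them by one conservation law for the mass of each phase and a single momentum equation. In such a mixture the liquid supplies nearly all of the inertia, while either phase can carry the pressure. This paper shows that this feature can destroy a solution in finite time.

We consider the drift-flux model with equal velocities in $\R^2$,
\begin{equation}\label{sys}
\left\{\begin{aligned}
&m_t+\dive(m\uu)=0,\qquad n_t+\dive(n\uu)=0,\\
&(m\uu)_t+\dive(m\uu\otimes\uu)+\nabla P(m,n)=\mu\Delta\uu+(\mu+\lambda)\nabla\dive\uu,\\
&(m,n,\uu)|_{t=0}=(m_0,n_0,\uu_0).
\end{aligned}\right.
\end{equation}
Here $m$ and $n$ are the liquid and gas masses, and the common pressure is
\begin{equation}\label{pressure}
P(m,n)=\frac{a_l^2}{2}\Big(-b+\sqrt{b^2+4k_0a_0n}\Big),\qquad b=k_0-m-a_0n,
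\end{equation}
with positive constants $a_l,a_0,k_0$. The viscosities are constants with $\mu>0$ and $\mu+\lambda\gs0$.

In one dimension, global solutions exist for large data \cite{EK,EWZ}. In higher dimensions, they were obtained for small energy in \cite{YZZ10,GYY}, and near an equilibrium in critical Besov spaces by Hao and Li \cite{HL}. For large data there are local solutions, a continuation criterion \cite{HL}, and blow-up criteria in terms of the upper bound of the liquid mass \cite{YZZ11,WYZ}. These works leave open whether the liquid mass can actually become unbounded. For two-fluid models with superlinear pressure, see \cite{VWY,NP} for large weak solutions and \cite{VZ} for the stability of discontinuous equilibria.

For a single barotropic fluid, implosion in three dimensions was proved by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, and with positive density at infinity in \cite{BCG}. Earlier singularities rely on vacuum \cite{Xin} or on an unbounded force \cite{Vai}. In two dimensions, large solutions are global if the bulk viscosity grows fast enough with the density; see \cite{VK} and the recent work \cite{LLY}.

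The main result of the present paper is that the masses in \eqref{sys} can blow up already in two dimensions, without vacuum and without force. To our knowledge, this is the first such example for \eqref{sys}--\eqref{pressure}.

The method of \cite{MRRS} treats the viscosity as a perturbation of a self-similar Euler flow. In our solution the viscosity matters at every scale. We arrange the liquid in thin concentric rings, separated by almost pure gas, and push one ring inward. The gas acts as a spring, so the motion passes from ring to ring by nearly elastic collisions. The idea that alternating heavy and light layers can concentrate energy goes back to Zababakhin \cite{Za1,Za2}.

There are two main difficulties. First, collisions alone lose too much energy: the next ring must be brought much closer to the origin before it is hit. We let the viscous stress drag it inward, together with everything inside it, and we tune its mass so that it is overtaken at a prescribed radius. Second, the speeds must stay bounded, since the gas has a small but fixed inertia. We therefore use cycles of three collisions, in which the speed goes approximately through the values $1,2,4,1$. The masses are selected by a topological argument. Two weighted energy estimates, whose only boundary input is the velocity of one ring, make the errors uniform over infinitely many cycles.

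Before stating the results, we introduce the class of solutions.

\begin{definition}
We denote by $E_T$ the set of distributional solutions of \eqref{sys} on $[0,T)\times\R^2$ such that, on $[0,T']\times\R^2$ for every $T'<T$,
\[
m^{\pm1},\ n^{\pm1},\ \nabla\uu\in L^\infty,\qquad \uu,\ \uu_t,\ \nabla\uu\in L^2 .
\]
\end{definition}

\begin{theorem}[Finite time blow-up]\label{thm1}
There is $P_*>0$ such that, for all constants $\bar m,\bar n>0$ with $\bar P:=P(\bar m,\bar n)\gs P_*$, there exist radially symmetric data $(m_0,n_0,\uu_0)$ and a time $T\in(0,\infty)$ with the following properties.

{\rm(i)} Data: $\uu_0\in C_c^\infty(\R^2)$ and $P(m_0,n_0)\equiv\bar P$. The masses $m_0,n_0$ lie between two positive constants and equal $\bar m,\bar n$ outside a disc. They are smooth for $x\ne0$, with $|\nabla^i(m_0,n_0)|\ls C_i|x|^{-i}$ for all $i$.

{\rm(ii)} Existence and uniqueness: The problem \eqref{sys} has exactly one solution in $E_T$.

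{\rm(iii)} Blow-up: Almost everywhere in $[0,T)\times\R^2$,
\begin{equation}\label{rate}
\frac1C\Big(1+\frac1{T-t+|x|}\Big)\ls m(t,x),\ n(t,x)\ls C\Big(1+\frac1{T-t+|x|}\Big).
\end{equation}
\end{theorem}

We also have the following statement for smooth solutions.

\begin{theorem}[Failure of a priori bounds]\label{thm2}
With $\bar m,\bar n,\uu_0,T$ as above, there are $C^\infty$ data $(m_0^N,n_0^N,\uu_0)$ which satisfy {\rm(i)} uniformly in $N$, and times $T_N\to T$, such that the solutions are smooth on $[0,T_N]$ and $m^N(T_N,0)\to\infty$.
\end{theorem}

Thus the quantity in the blow-up criterion of \cite{YZZ11} cannot be estimated by the upper and lower bounds of the initial masses, their local $W^{1,p}$ norms for $p<2$, and any norms of the initial velocity and pressure.

\begin{remark}
The masses in Theorem \ref{thm1} are discontinuous at the origin. Bounded discontinuous densities are the setting of \cite{Hoff,DFP}, but they do not belong to the Besov spaces of \cite{HL}. We do not decide whether a single solution with everywhere smooth positive masses can blow up in two dimensions.
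\end{remark}

The paper is organized as follows. In Section \ref{s2} we reformulate the system and construct data with finitely many rings. Section \ref{s3} contains a priori estimates independent of the number of rings. In Section \ref{s4} we select the masses and pass to the limit. The appendix recalls standard facts on solutions with bounded masses.

\section{Reformulation and construction of the data}\label{s2}

We shall choose $\eta>0$ small, then $K$ large, and finally $\eps>0$ small. The constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, are absolute unless stated otherwise, while $C_\eta$ may depend on $\eta$. We write $o(1)$ for a quantity which tends to zero with $\eta$, and $\ell=\log(1/\eta)$. A quantity is \emph{negligible} if it tends to zero with $\eps$ for fixed $\eta$ and $K$. All of these are uniform in the number of rings, in their masses, and in the cycle under consideration.

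\subsection{Reformulation of the system}

Let $\rho=a_l^2(m+a_0n)$ and $\nu=2\mu+\lambda$. The square root in \eqref{pressure} lies between $|b|$ and $m+a_0n+k_0$. Hence
\[
\rho-a_l^2k_0\ls P\ls\rho .
\]
We measure time in units of $\tau$, length in units of $L=a_l\tau\sqrt{3/\eps}$, $\rho$ and $P$ in units of $\nu/\tau$, and $m$ in units of $\nu\tau/L^2$. The transported ratio $\sigma=m/\rho$ can then take any value in $(0,3/\eps)$, the endpoints being the pure phases. We choose $\tau$ so that $\bar P$ becomes $P_0=2\eta^{109}$. If $\bar P\gs P_*:=P_0a_l^2k_0/\eps$, then $-\eps\ls P-\rho\ls0$ in the new units.

For a radial flow $\uu=u\,x/r$, $r=|x|$, we use the Lagrangian coordinate $y=\int_0^r\rho r'\,dr'$ and set
\[
v=1/\rho,\quad V=r^2/2,\quad q=ru,\quad \omega=u/r,\quad D=\dive\uu,\quad G=P-D .
\]
At fixed time, $dV=v\,dy$ and $D=q_V$. The system becomes
\begin{equation}\label{lag}
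r_t=u,\qquad v_t=Dv,\qquad \sigma(y)\,u_t/r=\sigma(y)(\omega_t+\omega^2)=-G_y .
\end{equation}
Since $q=\int_0^VD\,dV$, we have
\begin{equation}\label{sup}
|u(t,y)|^2\ls\int_0^yD^2v\,dy'.
\end{equation}
The initial pressure will be the constant $P_0$. For fixed $\sigma$ the pressure decreases in $v$, so $\Pi(v,y)=\int_{v(0,y)}^v(P_0-P)\,dv'$ is nonnegative, and
\begin{equation}\label{energy}
\int_0^\infty\Big(\frac12\sigma u^2+\Pi\Big)dy+\int_0^t\!\!\int_0^\infty D^2v\,dy\,dt'=\frac12\int_0^\infty\sigma u(0,y)^2dy .
\end{equation}

The next lemma is a form of the representation formula of Kazhikhov and Shelukhin \cite{KS}.

\begin{lemma}\label{ratio}
Let $\Theta(t)=\int_y^{y'}\sigma\big(\omega(t)-\omega(0)+\int_0^t\omega^2dt'\big)dy''$. Then
\[
\Big|\log\frac{v(t,y)}{v(t,y')}\Big|\ls2\sup_{[0,t]}|\Theta|+\eps(t+1/P_0).
\]
\end{lemma}

\begin{proof}
Put $\Gamma=\int_0^t(G-P+\rho)\,dt'$. Then $v_t=1-\Gamma_tv$, so
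\[
v(t)=v(0)e^{-\Gamma(t)}+\int_0^te^{\Gamma(t')-\Gamma(t)}dt'.
\]
By \eqref{lag}, $\int_0^t(G(y)-G(y'))\,dt'=\Theta(t)$. Now compare the formulas at $y$ and $y'$ term by term, using $0\ls\rho-P\ls\eps$.
\end{proof}

\subsection{The layered data}

Let $s=\eta^{200}$. The ring with index $j$ will have Lagrangian position $X_j$ and mass $M_j$, and it will be hit at a radius comparable to $R_j$. We take
\[
\begin{array}{c|cccc}
j&0&1&2&3\\ \hline
X_j&\eta^{109}&\eta^{129}&\eta^{199}&\eta^{309}\\
R_j&1&\eta^{110}&\eta^{145}&\eta^{200}\\
M_j&\eta^{-92}&[\eta^{101},\eta^{-1}]&[\eta^{108}/12,\eta^{108}/4]&\eta^{108}
\end{array}
\]
and extend the table by multiplying each entry by $s$ when $j$ increases by $3$. For $3\nmid j$, the mass $M_j$ is a free parameter in the indicated interval. For all $j\gs1$,
\begin{equation}\label{order}
R_j\ls\eta X_{j-1},\qquad \eta^{110}\ls\frac{X_{j-1}}{\min(M_{j-1},M_j)}\ls\eta^8,\qquad R_j\ls\eta^{35}R_{j-1}.
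\end{equation}
Moreover,
\begin{equation}\label{order2}
M_1/M_0=o(1),\qquad M_2/M_1=o(1),\qquad X_j/R_j^2=\eta^{-91}\quad(j=1,2,3).
\end{equation}
We add a very heavy outer ring with $X_{-1}=9X_0$ and $M_{-1}=\eta^{-200}$.

Fix $N\gs1$ and put $M_{3N+1}=s^N$. Let $Q_N$ be the box of the $2N$ free masses with $0<j<3N$. Choose $\phi\in C_c^\infty(0,2)$ with $0\ls\phi\ls1$ and $\int\phi=1$. On $[0,10X_0]$ we define
\[
\sigma=\eps+\sum_{j=-1}^{3N+1}\sigma_j,\qquad \sigma_j(y)=\frac1\eps\,\phi\Big(\frac{y-X_j}{\eps M_j}\Big).
\]
Beyond $10X_0$ we join $\sigma$ smoothly to the constant value belonging to $(\bar m,\bar n)$. \emph{Ring} $j$ is the interval $I_j=[X_j,X_j+2\eps M_j]$, and \emph{gap} $j$ lies between $I_{j+1}$ and $I_j$. We write
\[
r_j(t)=r(t,X_j),\qquad \omega_j=\frac1{M_j}\int\sigma_j\omega\,dy,\qquad u_j=r_j\omega_j .
\]

The function $\sigma$ and the condition $P=P_0$ determine smooth positive initial masses. Up to negligible errors, $r_{-1}=3$, $r_0=1$ and $r_1=\eta^{10}$ at $t=0$. The initial velocity is a fixed smooth function of $r$ with values in $[-1,0]$, supported in $(1/2,2)$ and equal to $-1$ near $r=1$. The right side of \eqref{energy} is then at most $M_0$. In particular,
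\begin{equation}\label{outer}
|u_{-1}|\ls(2M_0/M_{-1})^{1/2}\ls\eta^{50}.
\end{equation}

\subsection{Contacts and the stopping rule}

Put $t_0=t_0'=0$. Let $t_j$ be the first time after $t_{j-1}'$ with $r_{j-1}=(1+\eta^{400})r_j$. Let $t_j'$ be the first time after $t_j$ with $r_{j-1}=(1+2\eta^{400})r_j$. We call $[t_j,t_j']$ a \emph{contact}, $[t_j',t_{j+1}]$ the \emph{flight} of ring $j$, and $[t_{3k},t_{3k+3}]$ \emph{cycle} $k$.

The equations \eqref{lag} are invariant when $t,y,r,v$ are divided by $s^k$ and $P$ is multiplied by $s^k$. The bound $0\ls\rho-P\ls\eps$ is preserved. \emph{In the units of cycle $k$} means that we make this change and subtract $3k$ from all indices.

In these units, let $\theta$ be the first time after $t_0'$ at which $r_1=R_1/2$ or $r_0=2r_1$, and let
\[
\Lambda=8|u_0(\theta)|\,M_2/(M_2+M_3).
\]
We stop at time $\theta$ in the following cases, and record a label:
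\begin{itemize}
\item $(3k+1,-)$ if $r_1(\theta)=R_1/2$, and $(3k+1,+)$ if $r_1(\theta)\gs2R_1$;
\item otherwise, $(3k+2,-)$ if $\Lambda\ls0.9$, and $(3k+2,+)$ if $\Lambda\gs1.1$.
\end{itemize}
If no label occurs in the cycles $0,\dots,N-1$, we stop at $t_{3N}$.

\begin{proposition}\label{prop}
For suitable $\eta$ and $\eps$, every $N$, and every point of $Q_N$, the smooth solution exists up to the stopping time. Cycle $k$ lasts at most $Cs^k$, and at least $cs^k$ if it is completed. During cycle $k$,
\begin{equation}\label{vbound}
C_\eta^{-1}(y+s^k)\ls v(t,y)\ls C_\eta(y+s^k)\qquad(0\ls y\ls10X_0).
\end{equation}
For $y\gs10X_0$, $v$ is bounded above and below independently of $N$ and of the masses.
\end{proposition}

\section{A priori estimates}\label{s3}

This section proves Proposition \ref{prop} by a continuity argument. Each cycle has two \emph{phases}. We put $J=3k+1$ on $[t_{3k},t_{3k+1})$ and $J=3k+3$ on $[t_{3k+1},t_{3k+3})$, and call $[0,X_J]$ the \emph{core}.

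Let $t_*$ be no later than the stopping time. All time intervals below are intersected with $[0,t_*]$. We assume that the solution is smooth there and that the following hold for $j,k\gs0$.
\begin{itemize}
\item[(A1)] $r_j\gs\eta R_{j+1}$ and $r_{j+1}\ls r_{j-1}/3$. For $t\gs t_j$, $r_j(t)+t-t_j\ls R_j/\eta$. The contact $[t_j,t_j']$ has length at most $\eta^{200}R_j$.
\item[(A2)] If $j\ls J$, then $|u_j|\ls20$, and $|u_j|\ls1/100$ before $t_j$. The oscillation of $u_j$ is at most $1/100$ on each of $[t_j',t_{j+1}]$ and $[t_{j+1}',t_*]$.
\item[(A3)] $\int_0^{X_{J(t)}}\sigma\big(|\omega(t)|+\int_0^t\omega^2dt'\big)dy\ls\eta^{1/2}$.
\item[(A4)] $\int_0^{X_{3k}}\big(\sigma u(t)^2+\int_{t_{3k}}^tD^2v\,dt'\big)dy\ls Ks^k$ for $t\gs t_{3k}$.
\item[(A5)] $R_j/3\ls r_j(t_j)\ls3R_j$, $\ w_j:=-u_j(t_j')\in[1/2,5]$, and $u_{j-1}(t_j')\gs-0.6w_j$.
\end{itemize}
These are true initially. A condition which first comes into force at the instant $t_*>0$ is not assumed. We shall prove (A1)--(A4) with strict inequalities, and (A5), including the conditions that come into force at $t_*$.

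\subsection{Reduction to ordinary differential equations}

We work in the units of cycle $k$, on the whole interval $[t_0,t_*]$. Let $Y=[X_4,X_0]$ if $k\gs1$ and $Y=[X_4,10X_0]$ if $k=0$. Put $H(t)^2=\int_0^{\max Y}D^2v\,dy$ and
\[
W_j=\frac{r_j^2-r_{j+1}^2}2,\qquad p_j=\frac{X_j-X_{j+1}}{W_j},\qquad g_j=p_j-\frac{r_ju_j-r_{j+1}u_{j+1}}{W_j}.
\]

\begin{lemma}\label{reduction}
{\rm(i)} $C_\eta^{-1}\ls v\ls C_\eta$ on $Y$.

{\rm(ii)} The following quantities are negligible, where $I_j\subset Y$:
\[
\int\sup_{I_j}|\omega-\omega_j|^2dt,\qquad \sup_t\int_Y\eps|u|\,dy,\qquad \int(1+H^2)\int_Y\eps|u|\,dy\,dt .
\]

{\rm(iii)} Up to negligible errors, $\dot r_j=u_j$ for the rings in $Y$, and
\begin{equation}\label{ode}
M_j\dot u_j/r_j=M_j(\dot\omega_j+\omega_j^2)=g_j-g_{j-1}
\end{equation}
for $j=1,2,3$, as well as for $j=0$ if $k=0$.
\end{lemma}

\begin{proof}
We take $K>2M_0$. By (A4), or by \eqref{energy} if $k=0$, we have $\int_Y\sigma u^2\ls K$ and $\int H^2\ls K$. Also $|u|\ls H$ on $Y$ by \eqref{sup}. By (A1), the radius on $Y$ and the volume $\int_Yv\,dy$ lie between $C_\eta^{-1}$ and $C_\eta$, and the time interval has length at most $1/\eta$. Finally, $\int_Y\sigma\ls C_\eta$.

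Before $t_0$, the interval $Y$ is in the core and (A3) applies. Lemma \ref{ratio} therefore gives (i), at first with a constant depending also on $K$. It follows that each ring in $Y$ has volume at most $C(\eta,K)\eps$. From $q_V=D$ and $\omega=q/(2V)$ we get
\[
\sup_{I_j}|\omega-\omega_j|\ls C(\eta,K)\sqrt\eps\,H .
\]
Together with $\int_Y\eps|u|\ls C_\eta\sqrt{\eps K}$, this proves (ii).

By (A2), (A3) and \eqref{outer}, $|\omega_j|\ls C_\eta$ for every ring in $Y$. In view of (ii), the quantity $\Theta$ of Lemma \ref{ratio} is now bounded by $C_\eta$ for $y,y'\in Y$. This proves (i) with a constant independent of $K$.

Let $\psi$ equal $1$ on $I_j$, be affine in $V$ on the two adjacent gaps, be continuous, and vanish elsewhere. Testing \eqref{lag} with $\psi$ gives
\[
\frac d{dt}\int\sigma\omega\psi\,dy+\int\sigma(\omega^2\psi-\omega\psi_t)\,dy=\overline G_j-\overline G_{j-1},
\]
where $\overline G_i$ is the $dV$-average of $G$ over gap $i$. On a gap, $\sigma=\eps$, $|\psi_t|\ls C_\eta H$, and
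\[
G\,dV=dy-dq+(P-\rho)\,dV .
\]
By (ii), applied also in cycle $k-1$ for the velocity at $X_0$, the time-integrated forms of $\dot r_j=r_j\omega_j$ and of \eqref{ode} hold with uniformly negligible remainders.

Subtract these remainders from $r_j$ and $\omega_j$. Since $W_i\gs C_\eta^{-1}$ by (i), the right sides are Lipschitz functions of their arguments. The modified functions thus satisfy the differential equations with pointwise negligible errors. This is the meaning of (iii).
\end{proof}

Each use of \eqref{ode} below involves only neighboring rings, whose scales differ by a fixed power of $\eta$. The negligible errors are absorbed by the final choice of $\eps$, and we do not display them.

\subsection{Estimates in the core}

By (A3) and Lemma \ref{ratio}, $v(t,y)=(1+o(1))v(t,y')$ for all $y,y'$ in the core. Together with Lemma \ref{reduction}(i), this gives \eqref{vbound}. It also gives
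\begin{equation}\label{hom}
\xi:=\frac{r^2}{r_J^2}=(1+o(1))\frac y{X_J},\qquad P\lesssim\frac{X_J}{r_J^2}\qquad(0<y\ls X_J).
\end{equation}
Let $\beta=10^{-3}$ and $h(\xi)=\xi^\beta-\xi$, and define
\[
E=\int_0^{X_J}\sigma\omega^2h\,dy,\qquad F=\int_0^1\big(\xi h\,\omega_\xi^2+\xi^{\beta-1}\omega^2\big)d\xi .
\]

\begin{lemma}\label{core}
In each phase, and in the units of the current cycle, $\sup h\omega^2\lesssim F$ and
\begin{equation}\label{coreineq}
\dot E+cF\lesssim\omega_J^2+X_J^2r_J^{-4}+e(t),
\end{equation}
where $\int|e|\,dt$ is negligible. Also $E\lesssim M_{J+1}F$. When $J$ changes, $E$ increases at most by a factor $C\eta^{-1/5}$.
\end{lemma}

\begin{proof}
The first bound follows by integrating $|(h\omega^2)_\xi|$. It implies $E\lesssim M_{J+1}F$, because $\int_0^{X_J}\sigma\lesssim M_{J+1}$. The last assertion follows from \eqref{hom} and $s^{-\beta}=\eta^{-1/5}$.

Let $\omega_*=\omega(t,X_J)$. Multiplying \eqref{lag} by $\omega h$ and using $\xi_t=2\xi(\omega-\omega_*)$, we obtain
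\[
\frac12\dot E+\int\sigma\omega^2\big(\omega h-\xi h'(\omega-\omega_*)\big)dy=\int_0^1(P-D)(\omega h)_\xi\,d\xi .
\]
Since $D=2(\xi\omega)_\xi$, an integration by parts yields
\[
\int_0^1D(\omega h)_\xi\,d\xi=\int_0^1\big(2\xi h\omega_\xi^2+\beta(1-\beta)\xi^{\beta-1}\omega^2\big)d\xi-(1-\beta)\omega_*^2 .
\]
The pressure term is at most $CF^{1/2}\sup P$.

On $\xi\ls1/2$ we have $\xi|h'|\lesssim h\ls1$. There the cubic terms are bounded by
\[
C\big(F+|\omega_*|F^{1/2}\big)\int_0^{X_J}\sigma|\omega|\,dy\lesssim\eta^{1/2}(F+\omega_*^2).
\]
The region $\xi\gs1/2$ lies in $Y$ and contains no ring, so its contribution is negligible by Lemma \ref{reduction}(ii). The same lemma allows us to replace $\omega_*$ by $\omega_J$.
\end{proof}

\subsection{Free motion and collisions}

Write $d_j=r_j-r_{j+1}$. For $t\gs t_j$, (A2) gives
\begin{equation}\label{force}
r_i|g_j|\lesssim(X_j+r_i)/d_j\qquad(i=j,\ j+1).
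\end{equation}

\begin{lemma}\label{free}
For $t\gs t_j'$ we have $t-t_j\lesssim R_j$, $r_j\lesssim R_j$ and $r_{j-1}\gtrsim R_j$. On the set $S_j=[t_j',t_{j+1}]\cup[t_{j+1}',t_*]$,
\begin{equation}\label{impulse}
\int_{S_j}\frac{dt}{d_j}\lesssim\ell,\qquad \int_{S_j}|\dot u_j|\,dt\lesssim\frac{\ell(X_{j-1}+R_j)}{M_j}=o(1).
\end{equation}
The last integral is at most $\eta^{90}$ if $3\mid j$.
\end{lemma}

\begin{proof}
By (A2) and (A5), the flight of ring $j$ lasts at most $1.03\,r_j(t_j')/w_j$. Summing over the later flights and contacts with \eqref{order}, we find
\[
t_*-t_j'\ls1.1\,r_j(t_j')/w_j .
\]
After $t_j'$ we have $u_{j-1}\gs-0.62w_j$, and hence $r_{j-1}\gs0.3\,r_j(t_j')$. This proves the first assertions.

During the flight of ring $j$, the width $d_j$ decreases at a rate at least $c$. During the flight of ring $j+1$, it increases at a rate at least $c$. In both cases $\eta^{400}r_{j+1}\ls d_j\lesssim R_j$. After $t_{j+2}$ we have $r_{j+1}\lesssim R_{j+2}$, so $d_j\gtrsim R_{j+1}$. These facts give the first bound in \eqref{impulse}. The outermost gap has $d_{-1}\gs1$ by \eqref{outer}. The remaining bounds follow from \eqref{ode}, \eqref{force} and the table.
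\end{proof}

\begin{lemma}\label{collision}
For $j\gs1$, the contact $[t_j,t_j']$ has length $O(\eta^{290}R_j)$, and $|u_{j-1}|,|u_j|<11$ on it. Up to $o(1)$, the contact preserves
\[
\frac{M_{j-1}u_{j-1}+M_ju_j}{M_{j-1}+M_j}
\]
and reverses $u_j-u_{j-1}$.
\end{lemma}

\begin{proof}
By (A1) and (A2), both radii equal $(1+o(1))R$, where $R=r_j(t_j)$. The neighboring gaps are wide by (A1). Thus \eqref{force} and \eqref{order} give
\[
R^2|g_{j-2}|\lesssim M_{j-1},\qquad R^2|g_j|\lesssim M_j .
\]
Adding the two equations \eqref{ode}, we see that $M_{j-1}\omega_{j-1}+M_j\omega_j$ has derivative $O((M_{j-1}+M_j)/R^2)$. This proves the conservation statement.

For $W=W_{j-1}$, the same equations give
\[
\ddot W=\Big(\frac{r_{j-1}^2}{M_{j-1}}+\frac{r_j^2}{M_j}\Big)\frac{X_{j-1}-X_j-\dot W}W+O(1).
\]
Here $|\dot W|\lesssim R\lesssim\eta X_{j-1}$ and $W\lesssim\eta^{400}R^2$. Put $\kappa=R^2X_{j-1}(M_{j-1}^{-1}+M_j^{-1})$. By \eqref{order}, $\eta^{110}R^2\ls\kappa\ls2\eta^8R^2$, and so
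\[
\ddot W=(1+o(1))\kappa/W\gtrsim\eta^{-290}.
\]
This bounds the length of the contact and shows that $W$ is convex.

Let $W_{\min}$ be its minimum. Multiplying by $\dot W$ and integrating on each side of the minimum gives
\[
\dot W^2=(2+o(1))\,\kappa\log(W/W_{\min}).
\]
The endpoint values of $W$ are comparable, $\kappa=o(R^2)$, and $-\dot W(t_j)\gtrsim R$. Hence $\dot W(t_j')=-(1+o(1))\dot W(t_j)$, and $|\dot W|\ls(1+o(1))|\dot W(t_j)|$ in between. The remaining claims follow.
\end{proof}

\subsection{Estimates over one cycle}

We use the units of cycle $k$ and prove by induction on $k$ that
\begin{equation}\label{start}
E(t_0)\ls\eta^{80},\qquad |u_1(t_0)|\ls\eta^{80}.
\end{equation}
Both quantities vanish for $k=0$. In the first phase, the viscous stress drags ring $1$ inward.

\begin{lemma}\label{fall}
Assume \eqref{start}. For $t_0\ls t\ls t'\ls t_1$,
\begin{equation}\label{slow}
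|u_1(t)|\lesssim\eta^7,\qquad r_1(t)\gtrsim R_1+\eta^{10}(t'-t),\qquad r_1(t')\ls(1+o(1))r_1(t).
\end{equation}
On $[t_0,t_1]$ we have $\sup E+\int F\,dt\lesssim\eta^{-106}$. If $\theta$ is reached, the label is $(3k+1,-)$ when $M_1\ls2\eta^{101}$, and $(3k+1,+)$ when $M_1\gs1/(2\eta)$.
\end{lemma}

\begin{proof}
\emph{Step 1: The equation of ring $1$.} Write $M=M_1$ and $z=r_1/r_0$. By the stopping rule and (A2), $r_1\gs R_1/3$. By \eqref{hom}, $r_2=(1+o(1))\eta^{35}r_1$. We assume provisionally that
\begin{equation}\label{prov}
r_2|u_2|\ls\eta^{19}r_1 .
\end{equation}
Step 4 verifies this at $t_0$ and improves it afterwards. Since $X_1/R_1=\eta^{19}$, we get $r_1g_1=-2u_1+f$ with $f=O(\eta^{19})$. Equation \eqref{ode} becomes
\begin{equation}\label{ring1}
M\dot u_1=-\frac2{1-z^2}\Big(u_1-zu_0+\frac{z(X_0-X_1)}{r_0}\Big)+f .
\end{equation}
We have $z(t_0)=(1+o(1))\eta^{10}$, by \eqref{hom} in the preceding phase or by the initial data. The contact $[t_0,t_0']$ has length at most $\eta^{200}$. So at $t_0'$ we still have $z=(1+o(1))\eta^{10}$, and $|u_1|\ls2\eta^{80}$. We now count time from $t_0'$. During the flight, $-6\ls u_0\ls-0.49$, and \eqref{ring1} implies
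\begin{equation}\label{upper}
u_1\ls C\eta^{19}.
\end{equation}

\emph{Step 2: The range $r_0\gs\eta^3M$.} The function $Z=r_0u_1-r_1u_0$ satisfies $\dot z=Z/r_0^2$, $0\ls Z(0)\lesssim\eta^{10}$, and
\[
\dot Z=-\gamma\big(Z+z(X_0-X_1)\big)+\frac{r_0f}M-r_1\dot u_0,\qquad \gamma=\frac2{M(1-z^2)}\gs\frac2M .
\]
Let $\bar z(t)=\sup_{[0,t]}z$. We use $\int|\dot u_0|\ls\eta^{90}$ and $r_0(t')\ls r_0(t)+6(t-t')$ for $t'\ls t$. This gives
\[
Z=Z(0)e^{-\int_0^t\gamma}+O\big(X_0\bar z+\eta^{19}(r_0+M)\big).
\]
It takes a time at least $c$ for $r_0$ to be halved, and $e^{-c/M}\lesssim M$. Therefore
\[
\int_0^t\frac{e^{-2t'/M}}{r_0^2}\,dt'\lesssim\frac M{r_0(t)},\qquad \frac{e^{-2t/M}}{r_0(t)}\lesssim1+\frac M{r_0(t)} .
\]
In the present range, $X_0/r_0\ls\eta^5$ and $M/r_0\ls\eta^{-3}$. Integrating $\dot z$, we first obtain $\bar z\lesssim\eta^7$, and then
\begin{equation}\label{z}
-C\eta^{12}\ls z-z(0)\ls C\eta^{12}+C\eta^{10}M/r_0 .
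\end{equation}
Also $|u_1|=|Z/r_0+zu_0|\lesssim\eta^7$. Finally, $r_1(t)\gtrsim\eta^{10}r_0(t)\gtrsim\eta^{10}(t'-t)$ for every later time $t'$ of the flight.

\emph{Step 3: The range $r_0\ls\eta^3M$.} Suppose that this range begins at time $t^\flat$. It lasts $O(\eta^3M)$, and $r_1\lesssim\eta^{10}M$ on it by \eqref{z} and \eqref{upper}. By \eqref{force} and \eqref{impulse},
\begin{equation}\label{imp1}
M|u_1(t)-u_1(t^\flat)|\lesssim\ell(X_0+\sup r_1)+\int_{t^\flat}^t(|u_1|+\eta^{19})\,dt'.
\end{equation}
As $X_0\ls\eta^8M$, the bound $|u_1|\lesssim\eta^7$ persists.

If $r_1(t)\gs r_1(t^\flat)/2$, the lower bound in \eqref{slow} follows from Step 2. Otherwise, by Step 2 and the mean value theorem, $-u_1\gs c\eta^{10}$ at some time in $(t^\flat,t)$. The bracket in \eqref{ring1} can be negative only for small $z$, so
\[
M\dot u_1\ls3|u_1|+C\eta^{19}.
\]
Hence $-u_1\gs c\eta^{10}/2$ for the remaining time $O(\eta^3M)$, and the lower bound follows again. Combined with \eqref{upper}, it gives the last inequality in \eqref{slow}.

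\emph{Step 4: The core.} By \eqref{coreineq}, \eqref{start} and \eqref{slow},
\[
E(t)+\int_{t_0}^tF\lesssim\eta^{80}+\eta^{14}\int_{t_0}^tr_1^{-2}\lesssim\min\big(\eta^{14}r_1(t)^{-2},\ \eta^{-106}\big).
\]
Since $M_2\omega_2^2\lesssim\eta^{-70\beta}E$, we obtain
\[
r_2|u_2|/r_1\lesssim\eta^{70}r_1|\omega_2|\lesssim\eta^{70+7-54-35\beta}\ls\eta^{22}.
\]
At $t_0$ this uses only \eqref{start}. By continuity, \eqref{prov} holds throughout.

\emph{Step 5: The extreme masses.} If $M\ls2\eta^{101}$, then \eqref{z} gives $r_1=(1+o(1))\eta^{10}r_0$ as long as $r_0\gs\eta^{100}/4$. Thus $r_1$ reaches $R_1/2$ before $r_0=2r_1$.

If $M\gs1/(2\eta)$, we apply \eqref{imp1} from time $0$ instead of $t^\flat$. As long as $r_1\ls2r_1(0)$, it gives $|u_1|\lesssim\ell\eta^{11}$. Hence $r_1=(1+o(1))r_1(0)>2R_1$ during the whole flight.
\end{proof}

In the second phase, rings $2$ and $3$ hardly move until they are hit.

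\begin{lemma}\label{wait}
Assume \eqref{start}. For $j=2,3$ we have $u_j=o(1)$ and $r_j=(1+o(1))r_j(t_1)$ on $[t_1,t_j]$. On $[t_1,t_3]$ we have $\sup E+\int F\,dt\lesssim\eta^{-110}$. If $t_3$ is reached, then \eqref{start} holds for the next cycle.
\end{lemma}

\begin{proof}
By \eqref{hom} and \eqref{order2},
\begin{equation}\label{positions}
r_j(t_1)/R_j=(1+o(1))\,r_1(t_1)/R_1\qquad(j=2,3).
\end{equation}
By (A3), $M_j|\omega_j(t_1)|\ls1$. The phase lasts $O(R_1)$. Assume provisionally that $\int_{t_1}^{\min(t,t_j)}|\omega_j|\ls1/100$ for $j=2,3$. Integration of \eqref{ode} gives
\[
\Big[M_j\omega_j+\log\frac{W_j}{W_{j-1}}\Big]_{t_1}^t=\int_{t_1}^t\big(p_j-p_{j-1}-M_j\omega_j^2\big)dt' .
\]
For $t\ls t_j$, the logarithm is $O(\ell)$. For $i=1,2,3$ we have $p_i\lesssim\eta^{-91}$ before $t_i'$, which contributes $o(1)$. By \eqref{impulse}, the flight of ring $j-1$ contributes at most $C\ell X_{j-1}/r_{j-1}(t)$ to $\int p_{j-1}$. The quadratic term is absorbed by the provisional assumption. Thus
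\[
M_j|\omega_j(t)|\lesssim\ell\big(1+X_{j-1}/r_{j-1}(t)\big).
\]
It follows that
\[
\int_{t_1}^{t_j}|\omega_j|\lesssim\frac{\ell(R_1+\ell X_{j-1})}{M_j}\lesssim\ell\eta^2,\qquad |u_j|\lesssim\frac{\ell(R_j+X_{j-1})}{M_j}=o(1),\qquad |\omega_3|\ls\eta^{-110}.
\]
This improves the provisional assumption and proves the first claim. Since $X_3/r_3^2\lesssim\eta^{-91}$, Lemmas \ref{core} and \ref{fall} give the second claim.

Passing to the units of the next cycle multiplies $E$ by $s$. The new value of $E$ is therefore at most $C\eta^{-1/5}\eta^{-110}s\ls\eta^{80}$.

Finally, $t_3-t_1\gtrsim\eta^{110}$ and $M_4\ls\eta^{199}$. Using $F\gtrsim E/M_4$ in \eqref{coreineq}, we get $E\lesssim M_4\eta^{-220}$ at the end of the phase. Hence $|\omega_4(t_3)|\ls\eta^{-111}$. As $r_4(t_3)\lesssim\eta^{210}$, we conclude that $|u_4(t_3)|\ls\eta^{80}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

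\emph{Step 1: The conditions {\rm(A5), (A2)} and {\rm(A1)}.} Suppose that no label occurs at $\theta$. Then $R_1/2<r_1(\theta)<2R_1$ and $t_1-\theta\lesssim R_1$. By \eqref{slow}, \eqref{positions} and Lemma \ref{wait}, the radii in (A5) are in the required range.

Let $U=|u_0(\theta)|$. Lemmas \ref{free}--\ref{wait} and \eqref{order2} give, up to $o(1)$,
\begin{gather*}
(u_0,u_1)(t_1')=(-U,-2U),\qquad (u_1,u_2)(t_2')=(-2U,-4U),\\
(u_2,u_3)(t_3')=\Big(4U\,\frac{M_3-M_2}{M_3+M_2},\ -\Lambda\Big).
\end{gather*}
In the first cycle $U=1+o(1)$, and $0.9<\Lambda<1.1$ whenever we continue. By induction,
\begin{equation}\label{speed}
0.89\ls U\ls1.11
\end{equation}
in every cycle. This proves (A5). The same lemmas give (A2) strictly.

They also give (A1) strictly. Indeed, before ring $j$ is hit we have $r_j\gtrsim R_j$, by \eqref{hom}, Lemmas \ref{fall} and \ref{wait}, and the monotonicity of $X_j/R_j^2$ in $j$. Afterwards $R_{j+1}\lesssim r_j\lesssim R_j$, by Lemma \ref{free}. Up to time $t_j'$ we have $r_{j+1}=o(r_j)$. After it, $r_{j+1}=o(R_j)$ and $r_{j-1}\gtrsim R_j$. The bounds on the times are contained in Lemmas \ref{free} and \ref{collision}. A completed cycle lasts at least $cs^k$, because ring $3k$ travels that far at bounded speed.

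\emph{Step 2: The condition {\rm(A3)}.} Let $B$ be the bound for $\sup E+\int F$ in the current phase. Thus $B=\eta^{-106}$ if $J=1$ and $B=\eta^{-110}$ if $J=3$. From the table,
\[
\mathcal M:=\int_0^{X_J}\sigma\,(X_J/y)^\beta dy\lesssim\eta^{-1/5}M_{J+1},\qquad B\mathcal M\lesssim\eta^{9/5}.
\]
The part $X_J/2\ls y\ls X_J$ is negligible during the current phase. On the rest, $h\gtrsim(y/X_J)^\beta$. Hence $\int\sigma|\omega|\lesssim(B\mathcal M)^{1/2}$, and the current phase contributes $O(B\mathcal M)$ to $\iint\sigma\omega^2$.

Going back one phase, in fixed units, multiplies $B$ by at most $\eta^4$ and the weight $(X_J/y)^\beta$ by at most $\eta^{-1/5}$. The earlier phases therefore contribute a convergent geometric series. The left side of (A3) is thus $O(\eta^{9/10})$. We now fix $\eta$.

\emph{Step 3: The condition {\rm(A4)}.} For $k=0$ it follows from \eqref{energy}. We prove it for $k+1$, in the units of cycle $k$. For $t\gs t_1$ and $y\ls X_1$, put
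\[
V_1=r_1^2/2,\qquad \chi=\min(1,\,2-2V/V_1).
\]
By (A1), $\chi=1$ on $[0,X_3]$. From \eqref{lag},
\[
\frac12\frac d{dt}\int\sigma u^2\chi\,dy+\int D^2\chi\,dV=\int\big(PD\chi+Pq\chi_V-Dq\chi_V\big)dV+\frac12\int\sigma u^2\chi_t\,dy .
\]
Since $D=q_V$, we have $-\int Dq\chi_V\,dV\ls2u(t,X_1)^2$. By (A2) and Lemma \ref{reduction}(ii), its time integral is at most $C_\eta$.

The Cauchy--Schwarz inequality gives $q^2\lesssim V_1(1+|\log\chi|)\int D^2\chi\,dV$. Hence $\int q^2\chi_V^2\,dV\lesssim\int D^2\chi\,dV$, and the pressure terms are at most
\[
\frac12\int D^2\chi\,dV+C\int P^2\,dV .
\]
By $P\ls1/v$, \eqref{vbound} and (A1), $\iint P^2\,dV\,dt\ls C_\eta\sum_{i\gs0}(1+i)s^i\ls C_\eta$.

Next, $\chi_t$ is supported in $Y$, and $|\chi_t|\lesssim|\omega|+|\omega(t,X_1)|$. By Lemma \ref{reduction}(ii), the part $\eps$ of $\sigma$ contributes negligibly to the last integral. On a ring we have
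\[
|\chi_t|\ls C_\eta+e(t),\qquad \int\sigma_ju^2\ls\min\big(K,\ C_\eta(1+e^2)\big),
\]
with $e$ negligible in $L^2(dt)$. So this term also has time integral at most $C_\eta$.

Finally, at time $t_1$, Lemma \ref{fall} gives $\int\sigma u^2\chi\lesssim r_1^2\eta^{-106}$. Altogether, the left side of (A4) for $k+1$ is at most $C_\eta$, independently of $K$. We fix $K$ large enough to make (A4) strict, and then fix $\eps$.

\emph{Step 4: Continuation.} For $y\gs10X_0$ we have $r\gs2$. By \eqref{sup}, \eqref{energy} and Lemma \ref{ratio}, the values of $v$ on any unit interval are uniformly comparable, with constants which may now depend on $\eps$, $\bar m$ and $\bar n$. Also $\Pi\to\infty$ as $v\to0$ or $v\to\infty$. By \eqref{energy}, each such interval therefore contains a point where $v$ is bounded above and below.

Together with \eqref{vbound}, this bounds $m$ and $n$ above and below on $[0,t_*]$, for fixed $N$. By Lemma \ref{regular}, the smooth solution can be continued. The continuity argument is complete. \qed

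\section{Proof of the main results}\label{s4}

\emph{Step 1: Separation of the labels.} Fix $N$. Let $\mathcal F_j^\pm\subset Q_N$ be the set of parameters which receive the label $(j,\pm)$. We claim that $\mathcal F_j^+$ and $\mathcal F_j^-$ are at a positive distance.

By Proposition \ref{prop} and the appendix, sufficiently close parameters give uniformly close functions $r_i,u_i$ up to the earlier of the two stopping times. Suppose that two such parameters have opposite labels with the same $j$, and use the units of the corresponding cycle. Before $t_0'$ we have $r_1\gtrsim\eta^{10}$ and $r_1/r_0=(1+o(1))\eta^{10}$. Therefore, at the earlier stopping time, ring $0$ is in flight in both solutions.

Let $j\equiv1\pmod3$. If the solution with label $+$ stops first, the other has $r_1\gs1.9R_1$ and $r_0\ls2.1r_1$ at that time. By (A2), it reaches $r_0=2r_1$ before $r_1$ changes by one percent, so its label cannot be $(j,-)$. If the solution with label $-$ stops first, the other has $r_1\ls R_1$ at that time. By \eqref{slow}, it cannot reach $2R_1$.

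Let $j\equiv2\pmod3$. The velocity $u_0$ varies by at most $\eta^{90}$ during the flight. The two values of $\Lambda$ therefore differ by less than $0.2$, a contradiction. The claim is proved.

\emph{Step 2: Selection of the masses.} The set $\mathcal F_j^+$ stays away from the face of $Q_N$ where $M_j$ is minimal, and $\mathcal F_j^-$ stays away from the face where $M_j$ is maximal. For $j\equiv1$ this is the last assertion of Lemma \ref{fall}. For $j\equiv2$, \eqref{speed} gives $\Lambda<0.7$ near the lower face and $\Lambda>1.4$ near the upper face.

Hence there are continuous functions $f_j:Q_N\to[-1,1]$ which equal $1$ on $\mathcal F_j^+$ and on the upper face, and $-1$ on $\mathcal F_j^-$ and on the lower face. The Poincar\'e--Miranda theorem states that continuous functions on a box, one for each coordinate and with opposite signs on the two corresponding faces, have a common zero. At this zero no label occurs. The corresponding smooth solution completes $N$ cycles.

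\emph{Step 3: Bounds in Eulerian coordinates.} Let $T_N=t_{3N}$ for this solution. From now on, constants may depend on $\eta,\eps,\bar m,\bar n$, but not on $N$. Put $\vartheta=T_N-t+s^N$. By Proposition \ref{prop}, $c\ls T_N\ls C$, and $\vartheta$ is comparable to $s^k$ during cycle $k$.

By \eqref{vbound}, $v$ is comparable to $y+\vartheta$ for $y\ls10X_0$. So $r^2$ is comparable to $y(y+\vartheta)$, and $y+\vartheta$ is comparable to $r+\vartheta$. Since $\sigma$ stays in a compact subset of $(0,3/\eps)$, both masses are comparable to $\rho$. Thus, on $[0,T_N]\times\R^2$,
\begin{equation}\label{rateN}
\frac1C\Big(1+\frac1{\vartheta+|x|}\Big)\ls m^N,\ n^N\ls C\Big(1+\frac1{\vartheta+|x|}\Big).
\end{equation}
The ratios $M_j/X_j$ lie between two positive constants. Hence $|\partial_y^i\sigma|\ls C_iy^{-i}$, which gives the derivative bounds in Theorem \ref{thm1}(i) uniformly in $N$. Passing to a subsequence with $T_N\to T>0$, and returning to the original units, we obtain Theorem \ref{thm2}.

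\emph{Step 4: Convergence and uniqueness.} Along a further subsequence, each mass $M_j$ converges. The initial masses then converge in $C^\infty$ away from the origin, and their differences tend to zero in $L^2\cap L^4$. The limit satisfies Theorem \ref{thm1}(i).

Fix $T'<T$. By \eqref{rateN} and Lemma \ref{regular}, the bounds defining $E_T$ hold on $[0,T']$ uniformly for large $N$. By Lemma \ref{stable}, the Lagrangian velocities form a Cauchy sequence in $L^\infty(0,T';L^2)\cap L^2(0,T';H^1)$. The flows are uniformly bi-Lipschitz, so we can pass to the limit in \eqref{cart}. This gives a solution in $E_T$, and \eqref{rateN} becomes \eqref{rate}. Uniqueness, also among nonradial solutions, follows from Lemma \ref{stable}. Theorem \ref{thm1} is proved. \qed

\appendix
\section{Solutions with bounded masses}

We recall two standard facts. The first rests on the effective viscous flux, as in \cite{Hoff,YZZ11}. The second uses Lagrangian coordinates, as in \cite{DFP}.

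\begin{lemma}\label{regular}
Consider smooth radial data which equal $(\bar m,\bar n,0)$ outside a disc and have constant pressure $\bar P$. Suppose that the local smooth solution satisfies $A^{-1}\ls m,n\ls A$ on $[0,T')$. Then
\[
\|\nabla\uu\|_{L^\infty([0,T')\times\R^2)}+\|(\uu,\uu_t,\nabla\uu)\|_{L^2([0,T')\times\R^2)}\ls C(A,T',\uu_0),
\]
and the solution extends smoothly beyond $T'$.
\end{lemma}

\begin{proof}
Let $G=P-\bar P-\nu\dive\uu$, and let a dot denote the material derivative. Since $\uu$ is a gradient, $m\dot\uu=-\nabla G$ and
\[
\dot G-\nu\dive(m^{-1}\nabla G)=\nu|\nabla\uu|^2-(mP_m+nP_n)\dive\uu .
\]
The energy identity bounds $\uu$ and $P-\bar P$ in $L^\infty_tL^2_x$, and $\nabla\uu$ and $G$ in $L^2_{t,x}$. Also $\|\nabla\uu\|_p\ls C_p(\|G\|_p+1)$ for $2\ls p<\infty$. With $f=|G|^{p/2}$, the equation gives
\[
\frac d{dt}\|f\|_2^2+c\|\nabla f\|_2^2\ls C\big(1+\|f\|_2^2+\|G\|_2\|f\|_4^2\big).
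\]
Since $\|f\|_4^2\ls C\|f\|_2\|\nabla f\|_2$, the Gronwall inequality bounds $G$ in $L^\infty_tL^p_x$ and $\nabla G$ in $L^2_{t,x}$. The velocity is then bounded by \eqref{sup}, and the local maximum estimate for parabolic equations \cite[Chapter III]{LSU} bounds $G$ in $L^\infty$. For radial fields, $\|\nabla\uu\|_\infty\ls C\|\dive\uu\|_\infty$. This proves the estimate.

For the continuation, the usual energy estimate for $\dot\uu$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ gives $\nabla G\in L^2_tL^4_x$. Differentiating the mass equations and using $\nu\nabla\dive\uu=\nabla P-\nabla G$, we bound $\nabla m$ and $\nabla n$ in $L^\infty_t(L^2\cap L^4)$. The higher derivatives follow from the linear parabolic and transport estimates.
\end{proof}

\begin{lemma}\label{stable}
Consider two solutions with the same $\uu_0$ which satisfy the bounds defining $E_T$ on $[0,T']$. Let $\Phi,\Phi'$ be their flows, and put
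\[
\mathbf w=\Phi_t-\Phi_t',\qquad \delta=\|(m_0-m_0',\,n_0-n_0')\|_{L^2\cap L^4}.
\]
Then $\|\mathbf w\|_{L^\infty_tL^2_x\cap L^2_tH^1_x}\ls C\delta$, where $C$ depends only on $T'$ and on those bounds.
\end{lemma}

\begin{proof}
Let $\mathsf A=\nabla\Phi$ and $\mathsf j=\det\mathsf A$. Along the flow, the masses equal $m_0/\mathsf j$ and $n_0/\mathsf j$, and the momentum equation is equivalent to
\begin{equation}\label{cart}
m_0\Phi_{tt}=\dive\big(\mathbb S(\mathsf A)\nabla\Phi_t-P(m_0/\mathsf j,n_0/\mathsf j)\operatorname{cof}\mathsf A\big).
\end{equation}
Here $\mathbb S$ is smooth, and
\[
\mathbb S(\mathsf A)\mathsf B:\mathsf B=\mathsf j\big(\mu|\mathsf B\mathsf A^{-1}|^2+(\mu+\lambda)(\operatorname{tr}\mathsf B\mathsf A^{-1})^2\big)\gs c|\mathsf B|^2 .
\]
We subtract the two equations and test with $\mathbf w$. Since $\nabla\Phi_t'$ is bounded,
\[
\frac d{dt}\int m_0|\mathbf w|^2+c\|\nabla\mathbf w\|_2^2\ls C\big(\|\mathsf A-\mathsf A'\|_2^2+\delta^2+\delta\|\Phi_{tt}'\|_2\|\mathbf w\|_4\big).
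\]
Now use $\|\mathsf A-\mathsf A'\|_2^2\ls t\int_0^t\|\nabla\mathbf w\|_2^2$, the embedding $H^1\subset L^4$, the bound on $\Phi_{tt}'$ in $L^2_{t,x}$, and the Gronwall inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG} T. Buckmaster, G. Cao-Labora and J. G\'omez-Serrano, \emph{Smooth imploding solutions for 3D compressible fluids}, Forum Math. Pi 13 (2025), e6.

\bibitem{DFP} R. Danchin, F. Fanelli and M. Paicu, \emph{A well-posedness result for viscous compressible fluids with only bounded density}, Anal. PDE 13 (2020), 275--316.

\bibitem{EK} S. Evje and K. H. Karlsen, \emph{Global existence of weak solutions for a viscous two-phase model}, J. Differential Equations 245 (2008), 2660--2703.

\bibitem{EWZ} S. Evje, H. Wen and C. Zhu, \emph{On global solutions to the viscous liquid-gas model with unconstrained transition to single-phase flow}, Math. Models Methods Appl. Sci. 27 (2017), 323--346.

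\bibitem{GYY} Z. Guo, J. Yang and L. Yao, \emph{Global strong solution for a three-dimensional viscous liquid-gas two-phase flow model with vacuum}, J. Math. Phys. 52 (2011), 093102.

\bibitem{HL} C. Hao and H.-L. Li, \emph{Well-posedness for a multidimensional viscous liquid-gas two-phase flow model}, SIAM J. Math. Anal. 44 (2012), 1304--1332.

\bibitem{Hoff} D. Hoff, \emph{Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995), 215--254.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, \emph{Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas}, J. Appl. Math. Mech. 41 (1977), 273--282.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

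\bibitem{LLY} Q. Li, Z. Liang and Z. Ye, \emph{Global large-data strong solutions to the 2D barotropic compressible Navier-Stokes equations with linear bulk viscosity}, arXiv:2611.29247.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On the implosion of a compressible fluid II: Singularity formation}, Ann. of Math. 196 (2022), 779--889.

\bibitem{NP} A. Novotn\'y and M. Pokorn\'y, \emph{Weak solutions for some compressible multicomponent fluid models}, Arch. Ration. Mech. Anal. 235 (2020), 355--403.

\bibitem{Vai} V. A. Vaigant, \emph{An example of the nonexistence with respect to time of the global solution of Navier-Stokes equations for a compressible viscous barotropic fluid}, Dokl. Akad. Nauk 339 (1994), 155--156.

\bibitem{VK} V. A. Vaigant and A. V. Kazhikhov, \emph{On existence of global solutions to the two-dimensional Navier-Stokes equations for a compressible viscous fluid}, Siberian Math. J. 36 (1995), 1108--1141.

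\bibitem{VWY} A. Vasseur, H. Wen and C. Yu, \emph{Global weak solution to the viscous two-fluid model with finite energy}, J. Math. Pures Appl. 125 (2019), 247--282.

\bibitem{VZ} A. Vasseur and E. Zatorska, \emph{Stability of measurable equilibria for compressible two-fluid systems}, arXiv:2612.04248.

\bibitem{WYZ} H. Wen, L. Yao and C. Zhu, \emph{A blow-up criterion of strong solution to a 3D viscous liquid-gas two-phase flow model with vacuum}, J. Math. Pures Appl. 97 (2012), 204--229.

\bibitem{Xin} Z. Xin, \emph{Blowup of smooth solutions to the compressible Navier-Stokes equation with compact density}, Comm. Pure Appl. Math. 51 (1998), 229--240.

\bibitem{YZZ10} L. Yao, T. Zhang and C. Zhu, \emph{Existence and asymptotic behavior of global weak solutions to a 2D viscous liquid-gas two-phase flow model}, SIAM J. Math. Anal. 42 (2010), 1874--1897.

\bibitem{YZZ11} L. Yao, T. Zhang and C. Zhu, \emph{A blow-up criterion for a 2D viscous liquid-gas two-phase flow model}, J. Differential Equations 250 (2011), 3362--3378.

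\bibitem{Za1} E. I. Zababakhin, \emph{Cumulation of energy and its limits}, Soviet Phys. Uspekhi 8 (1965), 295--298.

\bibitem{Za2} E. I. Zababakhin, \emph{Shock waves in layered systems}, Soviet Phys. JETP 22 (1966), 446--448.

\end{thebibliography}

\end{document}
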